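\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\euO}{\mathfrak O}
\newcommand{\euA}{\mathfrak A}
\newcommand{\res}[1]{\langle #1\rangle}

\begin{document}
\title[The freeness criterion in degree $p^2$]{A short proof of the
Byott--Elder freeness criterion for extensions of degree $p^2$ in
characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Byott and Elder constructed Galois scaffolds for a class of fully
ramified extensions of degree $p^2$ of local fields of characteristic
$p$. They showed that, in this class, the ring of integers is free over
its associated order exactly when the residue modulo $p^2$ of the
ramification numbers divides $p^2-1$. We give a short, self-contained
proof, including the construction of the scaffold. It treats the cyclic
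and elementary abelian cases together, and uses neither a basis of the
associated order nor Miyata's numerical condition. The divisibility
comes from the signs of one periodic sequence.
\end{abstract}

\maketitle

\section{Introduction}

In a fully ramified $C_p$-extension of local fields of characteristic
$p$, the ring of integers is free over its associated order precisely
when the residue modulo $p$ of the ramification number divides $p-1$
\cite{aiba,deSmit}. Galois scaffolds were introduced in \cite{elder} to
carry such results to larger degree. In \cite[Theorem 1.1]{BE}, Byott
and Elder used them to obtain the following theorem, of which we give a
simpler proof.

\begin{theorem}[Byott--Elder]\label{main}
Let $L/K$ be a fully ramified Galois extension of degree $p^2$ of local
fields of characteristic $p$, with group $G$, that satisfies the
hypotheses of Theorem \ref{scaffold}. Let
$\euA=\{\alpha\in K[G]:\alpha\euO_L\subseteq\euO_L\}$, and let $r$ be
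the least nonnegative residue modulo $p^2$ of the second lower
ramification number. Then
$$\euO_L\text{ is free over }\euA\quad\Longleftrightarrow\quad
r\mid p^2-1.$$
When these conditions hold, $\euO_L=\euA\rho$ for every $\rho\in L$ of
normalized valuation $r$.
\end{theorem}

The hypotheses are those of \cite[Theorem 2.1]{BE}. The proof is
completed in \S\ref{proof-main}. Beyond basic facts on local fields
\cite{serre}, it uses only the Artin--Schreier--Witt equations in which
the hypotheses are stated.

\subsection{Earlier proofs}
The argument in \cite{BE} takes the case $G\cong C_p\times C_p$ from
\cite{elder,BE14}. For $G\cong C_{p^2}$ it builds a scaffold, finds a
basis of $\euA$, and expresses freeness as a system of inequalities
between integer parts. That system is matched in \cite{BE14} with a
condition of Miyata \cite{miyata}, and Byott's analysis \cite{byott} of
Miyata's condition then gives $r\mid p^2-1$. The characteristic $0$
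version in \cite{KS} takes the same route. There is now a general theory
of scaffolds \cite{BCE,BE18,EK}, but its freeness criterion
\cite[Theorem 3.1]{BCE} again ends in a system of inequalities.
Moreover, the necessity half of that criterion requires a scaffold of
precision at least $p^2+r$, while the precision that \cite{EK} provides
for our cyclic extensions can be as small as $r$.

We make two simplifications. First, we prove only lower bounds for the
effect of the scaffold on valuations, and let one trace computation turn
them into equalities. Second, when $r\nmid p^2-1$ we write down
$\Phi,\Phi'\in K[G]$ such that $\Phi\rho$ and $\Phi'\rho$ are integral
but $\Phi\Phi'\rho$ is not. They come from Lemma \ref{signs}, whose
one-paragraph proof replaces the passage through
\cite{BE14,miyata,byott}. We have not met this argument elsewhere,
though we know \cite{byott} only through the account in \cite{BE14}.

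Several ingredients are borrowed. The operators $\Psi_1,\Psi_2$ and the
use of truncated exponentiation as a translation are from
\cite{elder,BE}, and the use of \eqref{gap} is from \cite[\S2.4]{BE}.
Our element $X$, which omits a correction term used in \cite{BE}, is up
to sign the degree $p^2$ case of an element in \cite[\S3]{EK}. Parts (i)
and (ii) of Theorem \ref{scaffold} are in the spirit of Bondarko's
semistable extensions \cite{bondarko,keating}. The reduction to the
generator $\rho$ rests on the familiar fact that $\euA$ is local
(cf.~\cite{deSmit}).

\subsection{Notation}
Let $K=\kappa((t))$, with $\kappa$ perfect of characteristic $p$. Write
$v_K$ and $v$ for the normalized valuations of $K$ and $L$, so that
$v=p^2v_K$ on $K$, and write $\euO_K$, $\euO_L$ for the valuation rings.
For a uniformizer $\pi$ of $L$, the lower ramification numbers are the
positive integers $v(\sigma\pi/\pi-1)$ with $1\ne\sigma\in G$. If there
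is only one, it counts as both the first and the second. Put
$\wp(y)=y^p-y$, and note that $v(\wp(y))=pv(y)$ whenever $v(\wp(y))<0$.

\section{The scaffold and the Galois module structure in degree $p^2$}

\subsection{Describing the extensions}\label{setup}
Let $S(A,B)=(A^p+B^p-(A+B)^p)/p$, an integer combination of the
$A^iB^{p-i}$ with $0<i<p$. By Artin--Schreier--Witt theory \cite{witt},
we have $L=K(x_1,x_2)$ and $G=\langle\sigma_1,\sigma_2\rangle$, where
\begin{align*}
\wp(x_1)&=\beta_1, & \sigma_1x_1&=x_1+1, & \sigma_2x_1&=x_1,\\
\wp(x_2)&=\beta_2+D, & \sigma_1x_2&=x_2+C, & \sigma_2x_2&=x_2+1,
\end{align*}
with $\beta_1,\beta_2\in K$. If $G\cong C_p\times C_p$, then $C=D=0$ and
$\sigma_1^p=1$. If $G\cong C_{p^2}$, then $C=S(x_1,1)$,
$D=S(x_1,\beta_1)$ and $\sigma_1^p=\sigma_2$.

We use the standard normalization, as does \cite[\S2.1]{BE}. Thus
$v_K(\beta_1)=-b_1<0$ with $p\nmid b_1$, the element $\beta_2$ has
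maximal valuation in $\beta_2+\mathbb F_p\beta_1+\wp(K)$, and
$v_K(\beta_2)\le v_K(\beta_1)$ if $G\cong C_p\times C_p$.

\subsection{The scaffold}
Suppose that $\beta_2=\mu^p\beta_1+\epsilon$ with $\mu\in K^\times$ and
$\epsilon\in K$. Put
$$m=-v_K(\mu),\qquad b_2=b_1+p^2m,$$
and let $r$ be the common least nonnegative residue of $b_1$ and $b_2$
modulo $p^2$. Define elements of $K[G]$ by
$$\Psi_2=\sigma_2-1,\qquad
\sigma_2^{[\mu]}=\sum_{k=0}^{p-1}\binom{\mu}{k}\Psi_2^k,\qquad
\Psi_1=\sigma_1\sigma_2^{[\mu]}-1.$$
A \emph{monomial} is a formal product $\Phi=t^k\Psi_2^i\Psi_1^j$ with
$k\in\mathbb Z$ and $i,j\ge0$. It acts on $L$ through its value in
$K[G]$. We call $(i,j)$ its \emph{exponents}, call it \emph{reduced} if
$i,j<p$, and give it the \emph{weight}
\begin{equation}\label{weight}
w(\Phi)=kp^2+ib_2+jpb_1\equiv(i+pj)r\pmod{p^2}.
\end{equation}
Since $p\nmid r$, each integer $n$ is the weight of exactly one reduced
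monomial, which we denote by $\Phi_n$.

\begin{theorem}\label{scaffold}
Assume that $v_K(\epsilon)>v_K(\beta_2)+(p-1)b_1/p$ and, if $G$ is
cyclic, that $v_K(\beta_1^p)>v_K(\beta_2)+(p-1)b_1/p$. Then the lower
ramification numbers of $L/K$ are $b_1\le b_2$, and for every monomial
$\Phi$ and every $y\in L^\times$:
\begin{enumerate}
\item[(i)] $v(\Phi y)\ge v(y)+w(\Phi)$;
\item[(ii)] $v(\Phi y)=v(y)+w(\Phi)$ if $\Phi$ is reduced and
$v(y)\equiv r\bmod p^2$;
\item[(iii)] $v(\Phi y)\ge v(y)+w(\Phi)+r$ if $\Phi$ is not reduced.
\end{enumerate}
\end{theorem}

Part (ii) is the statement that $\Psi_1,\Psi_2$ give a Galois scaffold
in the sense of \cite{BE}. Before the proof, we restate the hypotheses.
The first gives $v_K(\beta_2)=-pm-b_1$, so the right side of each is
$-b_2/p$. They therefore say that
\begin{equation}\label{hyp}
v(\epsilon)>-pb_2,\qquad\text{and}\qquad
b_2>p^2b_1\ \text{ if $G$ is cyclic}.
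\end{equation}
A positive integer congruent to $r$ modulo $p^2$ is at least $r$, so
\begin{equation}\label{gap}
b_2-p^2b_1\ge r\quad\text{if $G$ is cyclic}.
\end{equation}
For either group we have $m\ge0$, so $v_K(\mu-a)\ge-m$ for
$a\in\mathbb F_p$. If this were strict, then
$\beta_2-a\beta_1=(\mu-a)^p\beta_1+\epsilon$ would have larger valuation
than $\beta_2$. Hence
\begin{equation}\label{mu}
v(\mu-a)=-p^2m=b_1-b_2\quad\text{for all }a\in\mathbb F_p.
\end{equation}

\subsection{Proof of Theorem \ref{scaffold}}

\subsubsection{An element of valuation $-b_2$}
Put $X=x_2-\mu x_1$. Then
$$\sigma_2X=X+1,\qquad \sigma_1X=X-\mu+C,\qquad
\wp(X)=-\wp(\mu)x_1+\epsilon+D.$$
We have $v(x_1)=-pb_1$ and $\wp(\mu)=\prod_{a\in\mathbb F_p}(\mu-a)$, so
$v(\wp(\mu)x_1)=-pb_2$ by \eqref{mu}. If $G$ is cyclic, then
$v(D)\ge-p^3b_1$ and $v(C)\ge-(p-1)pb_1$; otherwise $C=D=0$. In both
cases \eqref{hyp} shows that $v(\epsilon+D)>-pb_2$, and that
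\begin{equation}\label{X}
v(X)=-b_2,\qquad v(C/X)>pb_1.
\end{equation}

Write $X=u\pi^{-b_2}$ with $u$ a unit. As $p\nmid b_2$, we see that
$v(\sigma X/X-1)=v(\sigma\pi/\pi-1)$ for $\sigma\in G$. For
$\sigma=\sigma_1^a\sigma_2^c\neq1$ with $0\le a,c<p$, the difference
$\sigma X-X$ is $c-a\mu$ plus a sum of $a$ conjugates of $C$. By
\eqref{mu} and \eqref{X}, $v(\sigma X/X-1)$ equals $b_1$ if $a\ne0$, and
$b_2$ if $a=0$. So $b_1\le b_2$ are the ramification numbers.

\subsubsection{The inequalities}
The elements $y=X^ix_1^j$ with $0\le i,j<p$ have distinct valuations
modulo $p^2$. They therefore form a $K$-basis of $L$, and the valuation
of a linear combination of them is the least valuation of its terms. So
it is enough to prove (i) for these $y$, and for $\Phi=\Psi_1,\Psi_2$.

Newton's interpolation formula gives
$\sigma_2^{[\mu]}y=(X+\mu)^ix_1^j$. (With $X$ fixed and the exponent
$\mu$ treated as a variable, both sides are polynomials of degree less
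than $p$, and they agree at $0,\dots,p-1$.) Applying $\sigma_1$ to this
gives $(X+C)^i(x_1+1)^j$. Therefore
$$\frac{\Psi_1y}{y}=\Bigl(1+\frac CX\Bigr)^i\Bigl(1+\frac1{x_1}\Bigr)^j-1,
\qquad
\frac{\Psi_2y}{y}=\Bigl(1+\frac1X\Bigr)^i-1.$$
By \eqref{X}, these have valuation at least $pb_1$ and $b_2$
respectively. This proves (i).

Since $\Psi_2^p=0$ and $\Psi_1\equiv\sigma_1-1\bmod\Psi_2$, we have
$\Psi_1^p=\sigma_1^p-1$. So a monomial that is not reduced acts as zero,
unless $G$ is cyclic and the monomial contains $\Psi_1^p$. In that case
we may replace $\Psi_1^p$ by $\Psi_2$, which raises the weight by at
least $r$, by \eqref{gap}. Thus (iii) follows from (i).

\subsubsection{The trace forces equality}
Let $T=\Psi_2^{p-1}\Psi_1^{p-1}$. The same two relations show that, in
$K[G]$,
$$T=(\sigma_1-1)^{p-1}(\sigma_2-1)^{p-1}=\sum_{\sigma\in G}\sigma.$$
The element $y_0=(Xx_1)^{p-1}$ satisfies $Ty_0=((p-1)!)^2=1$ and
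$v(y_0)=-w(T)\equiv r\bmod p^2$. Any $y$ with $v(y)\equiv r\bmod p^2$ is
a $K$-multiple of $y_0$ plus an element of larger valuation, so (i)
gives $v(Ty)=v(y)+w(T)$. If $\Phi$ is reduced, then $T=\Phi'\Phi$ for a
monomial $\Phi'$, and by (i),
$$v(\Phi y)\le v(Ty)-w(\Phi')=v(y)+w(\Phi).$$
Together with (i), this proves (ii).\qed

\subsection{Proof of Theorem \ref{main}}\label{proof-main}
Fix any $\rho\in L$ with $v(\rho)=r$. By Theorem \ref{scaffold}(ii),
$v(\Phi_n\rho)=r+n$ for all $n$. Hence the $\Phi_n\rho$ with $n\ge-r$
span $\euO_L$ over $\euO_K$. In particular the map $K[G]\to L$,
$\alpha\mapsto\alpha\rho$, is onto, and so is bijective.

\subsubsection{Divisibility implies freeness}
Let $p^2-1=hr$. We claim that $\Phi_n\Phi_{n'}\rho\in\euO_L$ for all
$n,n'\ge-r$. If $n+n'\ge-r$, this follows from Theorem
\ref{scaffold}(i). Otherwise $n$ and $n'$ are both negative. Then
$0<-nh<p^2$ and $(-nh)r\equiv n\bmod p^2$, so by \eqref{weight} the
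exponents of $\Phi_n$ satisfy $i+pj=-nh$. Likewise those of $\Phi_{n'}$
satisfy $i'+pj'=-n'h$. Thus
$$(i+i')+p(j+j')=-(n+n')h>p^2-1,$$
and $\Phi_n\Phi_{n'}$ is not reduced. Theorem \ref{scaffold}(iii) now
gives $v(\Phi_n\Phi_{n'}\rho)\ge 2r+n+n'\ge0$, as claimed. Hence
$\Phi_n\in\euA$ for all $n\ge-r$, and $\euO_L=\euA\rho$ is free.

\subsubsection{Freeness implies divisibility}
Write $\res a$ for the least nonnegative residue of $a$ modulo $r$.
Since $p\nmid r$, the residue $\res{p^s}$ makes sense for all
$s\in\mathbb Z$.

\begin{lemma}\label{signs}
If $r\nmid p^2-1$, then there are $a,a'\in\mathbb Z/r\mathbb Z$ with
$$\res{a}+\res{a'}<r,\qquad \res{pa}+\res{pa'}<r,\qquad
\res{p^2a}+\res{p^2a'}>r.$$
\end{lemma}

\begin{proof}
The sequence $e_s=\res{p^{s+2}}-\res{p^s}$ is periodic and has no zero
term. As $\res{p^0}=1$ is the least nonzero residue, $e_{-2}<0<e_0$. So
$e_{-1}$ has the same sign as one of its neighbors. Move to the right
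from this pair to the first change of sign, which exists by periodicity.
This gives an $s$ such that $e_s,e_{s+1}$ have one sign and $e_{s+2}$
has the other. Let $\delta=\pm1$ be the sign of $e_{s+2}$, and take
$a=\delta p^{s+2}$, $a'=-\delta p^s$. Since $\res{-u}=r-\res u$ for
$u\not\equiv0$, we have
$\res{p^ka}+\res{p^ka'}=r+\delta e_{s+k}$ for $k=0,1,2$.
\end{proof}

Suppose that $\euO_L$ is free over $\euA$. The rank must be one, say
$\euO_L=\euA\eta$. Write $\rho=\alpha\eta$ with $\alpha\in\euA$, and let
$c=\alpha\cdot1\in\euO_K$ be the sum of the coefficients of $\alpha$.
Then $T\rho=cT\eta$, where $v(T\rho)=r+w(T)$ and $v(T\eta)\ge w(T)$. So
$v(c)\le r<p^2$, and $c$ is a unit of $\euO_K$. Because $G$ is abelian
of order $p^2$ and $K$ has characteristic $p$, we have
$\alpha^{p^2}=c^{p^2}$. Hence $\alpha\in\euA^\times$ and
$\euO_L=\euA\rho$, which is the last assertion of the theorem. Since
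$K[G]$ acts freely on $\rho$, it follows that
\begin{equation}\label{inA}
\Phi_n\in\euA\quad\text{for all }n\ge-r.
\end{equation}

Now suppose that $r\nmid p^2-1$, and take $a,a'$ from Lemma \ref{signs}.
Put $n=-\res{p^2a}$ and $n'=-\res{p^2a'}$. Let $j,i$ be the first two
base $p$ digits of the fraction $\res a/r$, that is,
$$p\res a=jr+\res{pa},\qquad p\res{pa}=ir+\res{p^2a}.$$
Then $(i+pj)r=p^2\res a+n$, so $\Phi_n$ has exponents $(i,j)$ by
\eqref{weight}. The exponents $(i',j')$ of $\Phi_{n'}$ arise from $a'$
in the same way. The first two inequalities of the lemma give $j+j'<p$
and $i+i'<p$, so $\Phi_n\Phi_{n'}$ is reduced. By Theorem
\ref{scaffold}(ii) and the third inequality,
$$v(\Phi_n\Phi_{n'}\rho)=r+n+n'<0.$$
As $n,n'>-r$, this contradicts \eqref{inA}. Hence $r\mid p^2-1$.\qed

\section{Examples: the primes $2$ and $3$}

For $p=2$, both possible residues $r=1,3$ divide $p^2-1$, so $\euO_L$ is
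free whenever Theorem \ref{scaffold} applies. For $p=3$, freeness fails
exactly when $r=5$ or $7$. Each value occurs for both groups: take
$\beta_1=\mu=t^{-r}$ and $\epsilon=0$, so that $b_1=r$ and $b_2=10r$.
With $s=1$ in the proof of Lemma \ref{signs}, we obtain the following
obstructions.
$$\begin{array}{c|c|c|c|c|c}
r& e_0,e_1,e_2,e_3 & (a,a') & (n,n') & (i,j) & (i',j')\\ \hline
5& 3,-1,-3,1 & (2,2) & (-3,-3) & (0,1) & (0,1)\\
7& 1,3,2,-1 & (1,3) & (-2,-6) & (1,0) & (0,1)
\end{array}$$
In each row $\Phi_n\rho$ and $\Phi_{n'}\rho$ are integral, while
$v(\Phi_n\Phi_{n'}\rho)=-1$.

\end{document}
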